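# A short proof of multiplicative ergodicity for Laplace kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hervé and Pène proved a locally uniform spectral gap for the Laplace kernels $P_\gamma=P(e^{-\gamma\xi}\,\cdot)$ of a Markov chain, using the Keller–Liverani perturbation theorem. We give a short direct proof on a single Banach space. Since the kernels decrease with $\gamma$, one domination inequality shows that a suitable power of $P_\gamma$ is close in norm to a rank-one operator. The proof needs no Doeblin–Fortet inequality and no separate dual case. We also recover their differentiability theorem and both of their applications, under weaker hypotheses.

## 1. Introduction

Let $(X_n)$ be a Markov chain with kernel $P$ and invariant probability $\pi$. Let $\xi$ be a measurable function with values in $[0,\infty)$, and put $S_n=\sum_{k=0}^n\xi(X_k)$. For $\gamma\in[0,\infty]$ define
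$$P_\gamma f=P(e^{-\gamma\xi}f),\qquad\text{where } e^{-\infty\cdot\xi}=\mathbf 1_{\{\xi=0\}}.$$
The powers of $P_\gamma$ govern the Laplace transforms of $S_n$, because $\mathbb E_\mu e^{-\gamma S_n}=\mu(e^{-\gamma\xi}P_\gamma^n\mathbf 1)$.

Fix an interval $J\subset[0,\infty]$ and a number $\delta\ge0$. When the $P_\gamma$ act on a Banach space $B$, write $r(\gamma)$ for the spectral radius of $P_\gamma$, and set
$$J_0=\{\gamma\in J:\ r(\gamma)>\delta\}.$$
We write $r_{\rm ess}$ for the essential spectral radius, $\hookrightarrow$ for a continuous injection, and $u\otimes\ell$ for the operator $f\mapsto\ell(f)u$.

### Previous results

The main theorem of Hervé and Pène [1, Theorem 2.13] concerns Banach spaces $B_0\hookrightarrow B_1\hookrightarrow L^1(\pi)$ on which each $P_\gamma$, $\gamma\in J$, is bounded. It has three hypotheses.

1. The map $\gamma\mapsto P_\gamma$ is continuous into $\mathcal L(B_0,B_1)$.
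2. On $B:=B_0$ one has $r_{\rm ess}(P_\gamma)\le\delta$ and a uniform Doeblin–Fortet inequality $\|P_\gamma^nf\|_{B_0}\le C(\delta^n\|f\|_{B_0}+M^n\|f\|_{B_1})$. Alternatively, the adjoints satisfy these two conditions for the pair $(B_1^*,B_0^*)$, and then $B:=B_1$.
3. The space $B$ is a Banach lattice containing $\mathbf 1$, on which each $P_\gamma$ is quasi-compact and positivity improving. Three further conditions require positivity of left eigenvectors, uniqueness of the right eigenvector, and aperiodicity.

The conclusion is that $r$ is continuous on $J_0$, that estimate (1) below holds, and that the projection $\Pi_\gamma$ in (1) is continuous into $\mathcal L(B_0,B_1)$. A companion result [1, Theorem 2.15] gives $C^1$ dependence along a chain of four spaces.

The proofs in [1], and in the expanded version with Louhichi [2], rest on the Keller–Liverani theorem [4]. See [3] for the journal version. I know of no earlier proof that avoids [4]. Related results for Feynman–Kac kernels under drift and minorization conditions appear in [5, 6, 7].

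### What is new

By a *Banach lattice* we mean a complex Banach space $B\hookrightarrow L^1(\pi)$, stable under modulus and real part, in which $|f|\le|g|$ implies $\|f\|\le\|g\|$. If $B$ consists of genuine functions, we identify it with its image in $L^1(\pi)$. Injectivity makes the pointwise and almost-everywhere orders agree on $B$.

> **Hypothesis (H).** $B$ is a Banach lattice containing $\mathbf 1$. For each $\gamma\in J$, the operator $P_\gamma$ is bounded on $B$, $r_{\rm ess}(P_\gamma)\le\delta$, and $P_\gamma f>0$ $\pi$-a.e. for every nonzero $f\ge0$ in $B$.

**Theorem 1.** *Assume (H). Then $J_0$ is open in $J$ and $r$ is continuous on $J_0$. There are positive rank-one projections $\Pi_\gamma\in\mathcal L(B)$ such that, for each compact $K\subset J_0$, there exist $M<\infty$ and $\theta\in(0,1)$ with*
$$\|P_\gamma^n-r(\gamma)^n\Pi_\gamma\|\le M\,(\theta\,r(\gamma))^n\qquad(\gamma\in K,\ n\ge0).\tag{1}$$

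It follows that
$$r(\gamma)=\lim_n\pi(P_\gamma^n\mathbf 1)^{1/n}\qquad(\gamma\in J_0),\tag{2}$$
while the upper limit is at most $\delta$ on $J\setminus J_0$. So any two spaces satisfying (H) give the same $J_0$ and the same $r$ on $J_0$. By (1), their projections agree where both are defined.

**Theorem 2.** *Let each $P_\gamma$, $\gamma\in J$, be bounded on each of the Banach spaces below.*

*(a) Suppose that $B_0\hookrightarrow B_1\hookrightarrow L^1(\pi)$, that $B_0$ or $B_1$ satisfies (H), and that $\gamma\mapsto P_\gamma$ is continuous into $\mathcal L(B_0,B_1)$. Then $\gamma\mapsto\Pi_\gamma$ is continuous from $J_0$ into $\mathcal L(B_0,B_1)$.*

*(b) Suppose that $B_0\hookrightarrow B_1\hookrightarrow B_2\hookrightarrow B_3\hookrightarrow L^1(\pi)$, that $B_1$ and $B_2$ satisfy (H), and that $\pi(\xi>0)>0$. Suppose that $\gamma\mapsto P_\gamma$ is continuous into $\mathcal L(B_0,B_1)$ and $\mathcal L(B_2,B_3)$, and is $C^1$ into $\mathcal L(B_1,B_2)$ with $P'_\gamma f=-P(\xi e^{-\gamma\xi}f)$. Then on $J_0$ the function $r$ is $C^1$ with $r'<0$, and $\gamma\mapsto\Pi_\gamma$ is $C^1$ into $\mathcal L(B_0,B_3)$.*

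Derivatives are taken at finite $\gamma$, and are one-sided at endpoints.

These statements contain Theorems 2.13 and 2.15 of [1] in full. An operator and its adjoint have the same essential spectral radius, so hypotheses 2 and 3 imply (H) in either alternative. Likewise, in both cases of [1, Theorem 2.15], (H) holds on $B_1$, on $B_2$, and on the space called $B$ there.

Theorem 1 drops the second space, the continuity assumption, the Doeblin–Fortet inequality and the three further conditions in hypothesis 3. Its only outside input is the Riesz decomposition of a single operator. The lattice assumption of the two theorems is essential to the method, and we do not treat the non-lattice variants in [1, Remark 2.17] and [2].

**Sources of ideas.** The proof cuts $P_\gamma^{3n}$ into three blocks and dominates the outer two. This is inspired by the theorem of Aliprantis and Burkinshaw [8] that a positive operator dominated by a compact one has a compact cube. For other spectral results on approximation and domination of positive operators, see [9, 10]. None of these results is used here. Lemma 4 is classical Perron–Frobenius theory [11, Chapter V], and its first step is the standard one, also used in [1]. The rank-one eigenvalue equation in Lemma 5 and the identities in Section 4 are standard devices of perturbation theory [13].

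## 2. Three lemmas

In Sections 2 and 3 we assume (H). Say that $f_k\to0$ *boundedly* if $\sup_k\|f_k\|<\infty$ and $\|f_k\|_1\to0$, where $\|\cdot\|_1$ is the norm of $L^1(\pi)$. We use three basic facts.

**Domination.** A positive operator satisfies $|Tf|\le T|f|$, so $0\le S\le T$ implies $\|S\|\le\|T\|$. Since $P_\gamma$ decreases with $\gamma$, both $\|P_\gamma^n\|$ and $r(\gamma)$ are nonincreasing.

**Dominated convergence.** Since $\pi P=\pi$, each $P_\gamma$ is a contraction of $L^1(\pi)$, and $\|(P_\gamma-P_c)f\|_1\le\|(e^{-\gamma\xi}-e^{-c\xi})f\|_1$. Hence, for fixed $n$ and $f\in B$,
$$(P_\gamma^n-P_c^n)f\to0\ \text{ boundedly as }\gamma\to c\text{ in }J.\tag{3}$$

**Riesz decomposition** (see [12, Chapter XIV]). If $s>r_{\rm ess}(T)$, the spectrum of $T$ in $\{|z|\ge s\}$ consists of finitely many eigenvalues. They are poles of the resolvent, and their joint spectral projection has finite rank. Compact perturbations do not change $r_{\rm ess}$.

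**Lemma 3.** *Let $b\in J$ and $s>\delta$, and let $F$ be the spectral projection of $P_b$ for $\{|z|\ge s\}$. If $f_k\to0$ boundedly, then $\|Ff_k\|\to0$.*

*Proof.* Choose $0<s_1<s_2<s$ with $\|P_b^m(I-F)\|=O(s_1^m)$. On the finite-dimensional range of $F$, the norms $\|\cdot\|$ and $\|\cdot\|_1$ are equivalent, and $P_b^m$ has an inverse of norm $O(s_2^{-m})$. Therefore
$$\|Ff_k\|\le Cs_2^{-m}\|P_b^mFf_k\|_1\le C's_2^{-m}\big(\|f_k\|_1+s_1^m\|f_k\|\big).$$
Let $k\to\infty$, and then $m\to\infty$. ∎

**Lemma 4.** *Let $c\in J_0$. There are $\varphi_c\in B$ and $\psi_c\in B^*$ with*
$$P_c\varphi_c=r(c)\varphi_c,\qquad \psi_cP_c=r(c)\psi_c,\qquad \pi(\varphi_c)=\psi_c(\varphi_c)=1,$$
*and with the following properties.*

*(i) $\varphi_c>0$ a.e., and $\psi_c(f)>0$ for every nonzero $f\ge0$.*

*(ii) $\psi_c(f_k)\to0$ whenever $f_k\to0$ boundedly.*

*(iii) With $\Pi_c=\varphi_c\otimes\psi_c$, one has $\|P_c^n-r(c)^n\Pi_c\|=O(s^n)$ for some $s<r(c)$.*

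*Proof.* Put $Q=P_c/r(c)$. For $|z|>1$, the Neumann series gives $|(z-Q)^{-1}f|\le(|z|-Q)^{-1}|f|$. As $Q$ has spectrum on the unit circle, $\|(t-Q)^{-1}\|\to\infty$ when $t\downarrow1$. So $1$ is a pole, of order $m$ say. The operator
$$\Lambda=\lim_{t\downarrow1}(t-1)^m(t-Q)^{-1}$$
is positive and nonzero, and $Q\Lambda=\Lambda Q=\Lambda$. Choose $f_0\ge0$ with $\varphi:=\Lambda f_0\ne0$, and put $\psi=\pi\circ\Lambda$. Then $\varphi=Q\varphi>0$ a.e., $\psi\ge0$, $\psi Q=\psi$ and $\psi(f_0)>0$.

Let $F$ be the spectral projection of $Q$ for $\{|z|\ge1\}$. Since $\psi(I-F)=\psi Q^n(I-F)\to0$, we have $\psi=\psi F$. Lemma 3 now gives (ii).

Suppose $\psi(f)=0$ for a nonzero $f\ge0$. Then $\psi$ vanishes on $\min(f_0,kQf)$ for every $k\ge1$. But $Qf>0$ a.e., so $f_0-\min(f_0,kQf)\to0$ boundedly. By (ii), $\psi(f_0)=0$, a contradiction. This proves (i). Rescale so that $\pi(\varphi)=\psi(\varphi)=1$.

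For (iii), we must show that $Q-\varphi\otimes\psi$ has spectral radius less than $1$. This operator kills $\varphi$, equals $Q$ on $\ker\psi$, and has essential spectral radius less than $1$. So it suffices to rule out
$$Qh=\lambda h,\qquad h\ne0,\quad\psi(h)=0,\quad|\lambda|=1.$$
Given such an $h$, put $w(\omega)=\psi(|\operatorname{Re}(\omega h)|)$ on the unit circle. Choose $\omega$ with $w(\lambda\omega)=\max w>0$, and let $g=\operatorname{Re}(\omega h)$. Then $Qg=\operatorname{Re}(\lambda\omega h)\neq0$ and $\psi(g)=0$. By (i), both $g^+$ and $g^-$ are nonzero, so both $Qg^+$ and $Qg^-$ are positive a.e. Thus $|Qg|<Q|g|$ a.e. Applying $\psi$ gives $w(\lambda\omega)<w(\omega)$, a contradiction. ∎

Call an operator or functional *real* if it takes real functions to real values.

**Lemma 5.** *Let $T=R+E$ with $R=u\otimes\ell$, where $u,\ell,E$ are real. Suppose that $\tau:=\ell(u)>0$ and $\|R\|\,\|E\|\le\tau^2/20$. Then the spectral radius $\lambda$ of $T$ is at least $\tau/2$, and $(T/\lambda)^k$ converges to an operator $\Pi$ with*
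$$\|(T/\lambda)^k-\Pi\|\le 8\,(\|R\|/\tau)\,2^{-k}\qquad(k\ge0).$$

*Proof.* Scale so that $\tau=1$. Put $\kappa=\|u\|\|\ell\|\ge1$ and $\varepsilon=\|E\|\le1/(20\kappa)$. The function
$$\eta(t)=\ell\big((t-E)^{-1}u\big)=\sum_{k\ge0}t^{-k-1}\ell(E^ku)$$
is real and continuous on $[1/2,\infty)$. It tends to $0$ at infinity, and $\eta(1/2)\ge2-4\kappa\varepsilon/(1-2\varepsilon)>1$. So $\eta(\lambda)=1$ for some $\lambda>1/2$. The vector $v=(\lambda-E)^{-1}u$ satisfies $\ell(v)=1$, $Tv=\lambda v$ and $\|v\|\le3\|u\|$.

Put $W=I-v\otimes\ell$. Then $\|W\|\le4\kappa$, $TW=EW$ and $(T-\lambda)W=T-\lambda$. Hence $(T-\lambda)T=(T-\lambda)EW$, and by induction
$$(T-\lambda)T^k=(T-\lambda)(EW)^k.$$
Since $\|EW\|\le1/5<\lambda/2$ and $\|T/\lambda-I\|\le4\kappa$, this gives
$$\|(T/\lambda)^{k+1}-(T/\lambda)^k\|\le4\kappa\,2^{-k}.$$
Summing yields the estimate. Finally, $\lambda$ is an eigenvalue and $T/\lambda$ is power-bounded, so $\lambda$ is the spectral radius. ∎

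## 3. Proof of Theorem 1

Fix $c\in J_0$, possibly an endpoint of $J$ or $\infty$. Write $r_c=r(c)$, and choose $s\in(\delta,r_c)$ as in Lemma 4(iii).

Call $b\in J$ *admissible* if $b<c$ or $b=c=\min J$. For such a $b$, all $\gamma\in J$ near $c$ satisfy $\gamma\ge b$, and we consider only these $\gamma$. Write $r_b=r(b)\ge r_c$. By domination and Lemma 4 at $b$,
$$\|P_\gamma^n\|\le\|P_b^n\|\le Cr_b^n.$$
Constants $C$ may depend on $b,c,s$, but not on $n$ or $\gamma$.

**Step 1: a power of $P_\gamma$ is nearly of rank one.** Let $D=P_\gamma^n-P_c^n$. Either $D$ or $-D$ lies between $0$ and $P_b^n$. Thus $\|D\|\le Cr_b^n$, and domination gives the key inequality
$$\|P_\gamma^nDP_\gamma^n\|\le\|P_b^nDP_b^n\|.\tag{4}$$
Let $F$ be the projection of Lemma 3 for $b$ and $s$. Since $\|P_b^n(I-F)\|\le Cs^n$,
$$\|P_b^nDP_b^n\|\le Cr_b^{2n}\big(\|FDF\|+s^n\big).$$
For fixed $n$, we have $\|FDF\|\to0$ as $\gamma\to c$. This follows from (3) and Lemma 3, because $F$ has finite rank.

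Now write $P_\gamma^{3n}=R+E$, where
$$R=r_c^n\,P_\gamma^n\Pi_cP_\gamma^n,\qquad E=P_\gamma^nDP_\gamma^n+P_\gamma^n(P_c^n-r_c^n\Pi_c)P_\gamma^n.$$
Here $R=u\otimes\ell$ with $u=r_c^nP_\gamma^n\varphi_c$ and $\ell=\psi_cP_\gamma^n$. Put $\tau=\ell(u)=r_c^n\psi_c(P_\gamma^{2n}\varphi_c)$. For each fixed $n$,
$$\|R\|\le Cr_c^nr_b^{2n},\qquad\limsup_{\gamma\to c}\|E\|\le Cs^nr_b^{2n},\qquad\lim_{\gamma\to c}\tau=r_c^{3n}.\tag{5}$$
The last assertion follows from (3) and Lemma 4(ii).

**Step 2: choice of $b$.** Let $\rho\ge r_c$ be the infimum of $r_b$ over admissible $b$. We claim that $\rho=r_c$. This is clear if $c=\min J$. Otherwise $\rho^{3n}\le r(\gamma)^{3n}\le\|P_\gamma^{3n}\|$ for all $\gamma<c$ in $J$, so (5) gives $\rho^{3n}\le Cr_c^nr_b^{2n}$. Hence $\rho^3\le r_cr_b^2$, and taking the infimum over $b$ proves the claim.

By monotonicity, the claim gives $\limsup_{\gamma\to c}r(\gamma)\le r_c$. It also lets us fix an admissible $b$ with
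$$s\,r_b^4<r_c^5.$$

**Step 3: conclusion.** By (5),
$$\limsup_{\gamma\to c}\frac{\|R\|\,\|E\|}{\tau^2}\le C\Big(\frac{s\,r_b^4}{r_c^5}\Big)^n.$$
So for each large $n$, Lemma 5 applies to $T=P_\gamma^{3n}$ for all $\gamma$ in some neighbourhood of $c$. It gives $r(\gamma)^{3n}\ge\tau/2$, whence
$$\liminf_{\gamma\to c}r(\gamma)\ge2^{-1/(3n)}r_c.$$
Letting $n\to\infty$ shows that $r$ is continuous at $c$. In particular, $J_0$ is a neighbourhood of $c$ in $J$.

Fix one such $n$. Put $N=3n$ and $Q_\gamma=P_\gamma/r(\gamma)$. By Lemma 4 at $\gamma$, the limit in Lemma 5 is $\Pi_\gamma$. For $m=kN+j$ with $0\le j<N$, we obtain
$$\|Q_\gamma^m-\Pi_\gamma\|=\|Q_\gamma^j(Q_\gamma^{kN}-\Pi_\gamma)\|\le\frac{\|P_b^j\|}{r(\gamma)^j}\cdot\frac{8\|R\|}{\tau}\cdot2^{-k}.$$
The first two factors are bounded for $\gamma$ near $c$. This proves (1) near $c$, with $\theta=2^{-1/N}$. Covering $K$ by finitely many such neighbourhoods completes the proof. ∎

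## 4. Proof of Theorem 2

**(a)** We have
$$P_\gamma^n-P_c^n=\sum_{j<n}P_c^j(P_\gamma-P_c)P_\gamma^{n-1-j}=\sum_{j<n}P_\gamma^j(P_\gamma-P_c)P_c^{n-1-j}.$$
On the space satisfying (H), $\|P_\gamma\|$ is locally bounded. Use the first sum if that space is $B_0$, and the second if it is $B_1$. In either case $P_\gamma^n$, and hence $Q_\gamma^n$, is continuous into $\mathcal L(B_0,B_1)$. By (1), so are the locally uniform limits
$$\Pi_\gamma=\lim_nQ_\gamma^n\qquad\text{and}\qquad G_\gamma:=\sum_{n\ge0}(Q_\gamma^n-\Pi_\gamma).$$

**(b)** By the proof of (a), $\Pi_\gamma$ and $G_\gamma$ are continuous into both $\mathcal L(B_0,B_1)$ and $\mathcal L(B_2,B_3)$. In particular, $\psi_\gamma=\pi\circ\Pi_\gamma$ is continuous into $B_2^*$. Since $\varphi_c\in B_1$, we may divide the identity
$$(r(\gamma)-r(c))\,\psi_\gamma(\varphi_c)=\psi_\gamma\big((P_\gamma-P_c)\varphi_c\big)$$
by $\gamma-c$ and pass to the limit:
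$$r'(c)=-\psi_c\big(P(\xi e^{-c\xi}\varphi_c)\big).$$
The argument of $\psi_c$ is nonnegative and has positive $\pi$-integral. So $r'(c)<0$ by Lemma 4(i). By (2) and Hölder's inequality, $\log r$ is convex. A differentiable convex function is $C^1$, so $r$ is $C^1$. Therefore $Q_\gamma$ is $C^1$ into $\mathcal L(B_1,B_2)$.

Since $G_\gamma(I-Q_\gamma)=(I-Q_\gamma)G_\gamma=I-\Pi_\gamma$,
$$\Pi_\gamma-\Pi_c=(I-\Pi_c)\Pi_\gamma-\Pi_c(I-\Pi_\gamma)=G_c(Q_\gamma-Q_c)\Pi_\gamma+\Pi_c(Q_\gamma-Q_c)G_\gamma.$$
Read each triple product as a map $B_0\to B_1\to B_2\to B_3$. Dividing by $\gamma-c$ and passing to the limit gives
$$\Pi_c'=G_cQ_c'\Pi_c+\Pi_cQ_c'G_c\quad\text{in }\mathcal L(B_0,B_3).$$
Every factor is continuous in $c$ between the indicated spaces. ∎

This completes the proof of the general theorems.

## 5. Laplace transforms and the two applications

Assume (H) with $J\subset[0,\infty)$. Let the initial law $\mu$ define a bounded functional on $B$, and put $A(\gamma)=\mu(e^{-\gamma\xi}\Pi_\gamma\mathbf 1)$. Since $|\mu(e^{-\gamma\xi}f)|\le\mu(|f|)\le C\|f\|$, Theorem 1 gives
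$$\big|\mathbb E_\mu e^{-\gamma S_n}-A(\gamma)r(\gamma)^n\big|\le M'(\theta\,r(\gamma))^n\tag{6}$$
on each compact subset of $J_0$. The function $A$ is continuous, as a locally uniform limit of continuous functions. When $A>0$, this is *multiplicative ergodicity* on $J_0$ in the sense of [1].

Suppose moreover that $A>0$, and that $r(\nu)=1/2$ and $r'(\nu)<0$ at an interior point $\nu$ of $J_0$. Put $g(\gamma)=\sum_n2^n\,\mathbb E_\mu e^{-\gamma S_n}$. By (6), $g(\nu)=\infty$, and $g(\gamma)=A(\gamma)/(1-2r(\gamma))+O(1)$ as $\gamma\downarrow\nu$. As $g$ is nonincreasing,
$$\inf\{\gamma>0:g(\gamma)<\infty\}=\nu<\infty,\qquad\lim_{\gamma\downarrow\nu}\frac{\gamma-\nu}{\gamma}\,g(\gamma)=-\frac{A(\nu)}{2\nu r'(\nu)}\in(0,\infty).\tag{7}$$
These are the two properties sought in [1] for branching processes.

In both applications, the space $B$ will satisfy
$$P(wf)\in B\quad\text{and}\quad\|P(wf)\|\le C\|w\|_\infty\|f\|\qquad(f\in B,\ w\text{ bounded measurable}).\tag{8}$$
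The map $\gamma\mapsto e^{-\gamma\xi}$ is $C^1$ in supremum norm on $(0,\infty)$, because $te^{-\gamma t}\le1/\gamma$ and $t^2e^{-\gamma t}\le2/\gamma^2$ for $t\ge0$. So under (8), $\gamma\mapsto P_\gamma$ is $C^1$ from $(0,\infty)$ into $\mathcal L(B)$. If $\pi(\xi>0)>0$, Theorem 2(b) then applies there with all four spaces equal to $B$. No moment condition on $\xi$ is needed.

### The autoregressive model

**Corollary 6.** *Let $X_n=\alpha X_{n-1}+\vartheta_n$ on $\mathbb R$, with $|\alpha|<1$. Suppose that the $\vartheta_n$ are i.i.d., independent of $X_0$, with a density $p>0$ and $\mathbb E|\vartheta_1|^q<\infty$ for some $q\in(0,1]$. Suppose that $\xi(x)\to\infty$ as $|x|\to\infty$.*

*Then multiplicative ergodicity holds on $[0,\infty)$ for every $\mu$ with a finite $q$-th moment, including $\pi$ and every $\delta_x$. The rate $r$ does not depend on $\mu$, and it is $C^1$ with $r'<0$ on $(0,\infty)$. If also $\xi>0$ Lebesgue-a.e., then $r(\gamma)\to0$ as $\gamma\to\infty$, and (7) holds.*

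This contains [1, Theorem 2.4]. It removes the continuity of $p$ and $\xi$, the local domination of $p$, and both growth bounds on $\xi$.

*Proof.* Let $V(x)=1+|x|^q$, and let $B$ be the space of continuous $f$ with $\|f\|=\sup|f|/V<\infty$. The invariant law $\pi$ is that of $\sum_{k\ge0}\alpha^k\vartheta_{k+1}$. It has a positive density and $\pi(V)<\infty$, so $B\hookrightarrow L^1(\pi)$.

From $V(\alpha x+y)\le|\alpha|^qV(x)+V(y)$ we get
$$v_\gamma(x):=\frac{P_\gamma V(x)}{V(x)}\le|\alpha|^q\,\mathbb E\,e^{-\gamma\xi(\alpha x+\vartheta_1)}+\frac{\mathbb EV(\vartheta_1)}{V(x)}.\tag{9}$$
Translations act continuously on $L^1(V\,dy)$, since $V(x+y)\le V(x)V(y)$ and $C_c(\mathbb R)$ is dense. So $x\mapsto p(\cdot-\alpha x)$ is continuous into that space. The functions $Pf$, with $f$ measurable and $|f|\le V$, are therefore equicontinuous. Together with (9), this proves (8).

By Arzelà–Ascoli, $f\mapsto\chi\cdot P_\gamma f$ is compact on $B$ for every $\chi\in C_c(\mathbb R)$. Taking $0\le\chi\le1$ equal to $1$ on large intervals gives
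$$r_{\rm ess}(P_\gamma)\le\limsup_{|x|\to\infty}v_\gamma(x).$$
By (9), the right side is at most $|\alpha|^q$ for $\gamma=0$, and is $0$ for $\gamma>0$.

For nonzero $f\ge0$ in $B$, the function $P_\gamma f$ is continuous and everywhere positive. If $f$ has compact support, then $P_\gamma f\ge\varepsilon f$ for some $\varepsilon>0$, so $r(\gamma)>0$.

Thus (H) holds with $J=(0,\infty)$ and $\delta=0$, and then $J_0=J$. It also holds with $J=[0,\infty)$ and $\delta=|\alpha|^q$. In that case $0\in J_0$ and $r(0)=1$, by $P\mathbf 1=\mathbf 1$ and (2). Together these give (6) on all compact subsets of $[0,\infty)$. We have $A>0$ because $\varphi_\gamma=P_\gamma\varphi_\gamma/r(\gamma)$ is everywhere positive. The assertion about $r'$ follows from (8).

Finally, suppose $\xi>0$ a.e. The continuous functions $v_\gamma$, $\gamma>0$, vanish at infinity and decrease pointwise to $0$ as $\gamma\to\infty$. By Dini's theorem, $r(\gamma)\le\|P_\gamma\|=\sup v_\gamma\to0$. So $r(\nu)=1/2$ for some $\nu>0$, and (7) follows. ∎

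In this example $v_0(x)\to|\alpha|^q$ as $|x|\to\infty$, so $\|P_\gamma-P_0\|\ge|\alpha|^q$ for every $\gamma>0$. Norm continuity therefore fails at $0$ when $\alpha\ne0$. Inequality (4) is what replaces it.

### The Knudsen gas

**Corollary 7.** *Let $P=\alpha\pi+(1-\alpha)U$, where $0<\alpha<1$ and $U$ is a Markov kernel preserving $\pi$. For every $\mu\ll\pi$, multiplicative ergodicity holds on $\{\gamma\in[0,\infty):r(\gamma)>1-\alpha\}$.*

*Let $(Z_k)$ be the stationary chain with kernel $U$, and put $S_n^Z=\sum_{k=0}^n\xi(Z_k)$. If $\alpha>1/2$ and*
$$2\alpha\sum_{n\ge0}(2(1-\alpha))^n\,\mathbb P(S_n^Z=0)<1,\tag{10}$$
*then (7) holds.*

This contains [1, Theorem 2.5], where $Z_k$ is written for $\xi(Z_k)$. It removes the moment conditions on $\xi$ and on $d\mu/d\pi$.

*Proof.* Put $U_\gamma=U(e^{-\gamma\xi}\cdot)$, which is a positive contraction of every $L^q(\pi)$. Then
$$P_\gamma f=\alpha\,\pi(e^{-\gamma\xi}f)\mathbf 1+(1-\alpha)U_\gamma f.$$
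So (H) holds on $L^q(\pi)$, $1\le q\le\infty$, with $J=[0,\infty)$ and $\delta=1-\alpha$. By (2), neither $J_0$ nor $r|_{J_0}$ depends on $q$. Take $B=L^\infty(\pi)$. Then (8) holds, every $\mu\ll\pi$ is bounded on $B$, and $A>0$ by Lemma 4(i). This proves the first assertion.

Now assume $\alpha>1/2$ and (10). If $r=r(\gamma)\ge1/2$, scale the eigenfunction so that $\pi(e^{-\gamma\xi}\varphi)=1$. Then $r\varphi=\alpha\mathbf 1+(1-\alpha)U_\gamma\varphi$. Solve this by a Neumann series and apply $\pi(e^{-\gamma\xi}\cdot)$:
$$1=\frac\alpha r\sum_{n\ge0}\Big(\frac{1-\alpha}r\Big)^n\mathbb E\,e^{-\gamma S_n^Z}\le2\alpha\sum_{n\ge0}(2(1-\alpha))^n\,\mathbb E\,e^{-\gamma S_n^Z}.$$
As $\gamma\to\infty$, the right side tends to the left side of (10). So $r(\gamma)<1/2$ for large $\gamma$, and in particular $\pi(\xi>0)>0$.

The function $r$ is nonincreasing and continuous at $0$, with $r(0)=1$. On $(0,\infty)$ it is upper semicontinuous, being the infimum of the continuous functions $\|P_\gamma^n\|^{1/n}$. Hence $\{r\ge1/2\}=[0,\nu]$ for some $\nu\in(0,\infty)$. This point lies in the relatively open set $J_0$, where $r$ is continuous, so $r(\nu)=1/2$. By (8) and Theorem 2(b), $r'(\nu)<0$, and (7) follows. ∎
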